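# The Graph Complement Conjecture over the Complex Numbers: A Completion Dichotomy and the Sharp Bound $n+2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum rank of a graph is the least rank of a symmetric matrix whose nonzero off-diagonal entries are exactly the edges. The graph complement conjecture, which dates from 2006, asserts that the minimum ranks of an $n$-vertex graph and its complement sum to at most $n+2$. It was posed over the real numbers and later asked over other fields. Over both the real and the complex numbers, the best general bound in the literature is $\sqrt2\,n+1$. In this paper, we prove the conjecture over the complex numbers, and hence over every algebraically closed field of characteristic zero. The bound is attained for every $n\ge4$. We deduce it from a theorem on low-rank completion of two complementary patterns, in which the specified entries are arbitrary and each unspecified entry must avoid a given nonzero value. The proof integrates complex powers of the determinant over a set of correlation matrices and compares pole orders through the Cayley identity. Our matrices need not be real, so the real form of the conjecture remains open.

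**Index Terms.** Cayley identity, graph complement conjecture, low-rank matrix completion, minimum rank, Nordhaus–Gaddum inequality.

## I. Introduction

The zero pattern of a symmetric matrix restricts its rank and its eigenvalue multiplicities. The minimum rank problem asks how small the rank can be when the off-diagonal pattern is prescribed by a graph and the diagonal is free [1], [2]. It is a basic part of the inverse eigenvalue problem for graphs, and it is closely tied to orthogonal representations [3].

One of the central problems of the subject arose at a 2006 workshop of the American Institute of Mathematics. The *graph complement conjecture* (GCC) states that
$$\operatorname{mr}(\mathcal G)+\operatorname{mr}(\overline{\mathcal G})\le n+2$$
for every graph $\mathcal G$ on $n$ vertices [2], [4]. The original formulation concerns real symmetric matrices. The question for other fields is recorded in [5], together with a counterexample of Nowak over the field with two elements. Over that field, almost all graphs have minimum rank $n-o(n)$ [6]. The choice of field therefore matters.

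The real conjecture has been studied for many special classes. Joins of graphs are treated in [4]. Sinkovic and van der Holst [7] proved that the complement of a partial $k$-tree has minimum semidefinite rank at most $k+2$. A reduction to complement critical graphs is given in [8], and a sufficient condition based on vanishing matrix products is studied in [9]. Since the complex minimum rank never exceeds the real one, real upper bounds also apply over $\mathbb C$.

Much less is known for arbitrary graphs. Barioli, Fallat, Gupta and Li [10] obtained the bound $(1+1/\sqrt2)n+1$ from the connectivity theorem of Lovász, Saks and Schrijver [3] and a theorem of Mader. They also showed how the delta conjecture would improve this through graph degeneracy. Hall [11] has since proved the delta conjecture, and the two works together give $\sqrt2\,n+1$.

To the best of our knowledge, no bound of the form $n+O(1)$ has been established over any field. This paper proves the exact conjectured inequality over $\mathbb C$. Our contributions are as follows.

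First, we prove that $\operatorname{mr}_{\mathbb C}(\mathcal G)+\operatorname{mr}_{\mathbb C}(\overline{\mathcal G})\le n+2$ for every graph. This answers the question in [5] for all algebraically closed fields of characteristic zero. The two matrices can be chosen with no zero on the diagonal.

Second, we prove a completion theorem. For any partition of the off-diagonal positions into two sets, there is an $r$ such that all data on the first set have a completion of rank at most $r$, and all data on the second set have one of rank at most $n-r$. The data need not be generic, and every unspecified entry can be made to avoid a prescribed nonzero value.

Third, we give a mechanism that connects a pattern with its complement. It rests on the symmetric Cayley identity [12], [13] and on the meromorphic continuation of complex powers [14], [15]. Extracting information about low-rank matrices from Laurent coefficients of $(\det\mathbf X)^s$ is a classical idea from the theory of Riesz distributions [16]. We apply it on an affine slice and express the outcome through a version of Hochster's solid algebras [17].

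*Organization:* Section II formulates the problem. Section III states the main result, Theorem 1, and discusses its sharpness and scope. Section IV contains the proof, with two lemmas deferred to the appendices. Section V works through a small example, and Section VI concludes the paper.

*Notations:* Matrices are written in boldface, and $[n]=\{1,\dots,n\}$. The submatrix of $\mathbf X$ with rows $\mathcal A$ and columns $\mathcal B$ is $\mathbf X_{\mathcal A,\mathcal B}$, and $\mathcal A^c=[n]\setminus\mathcal A$. An empty determinant equals $1$. The all-ones matrix is $\mathbf J$, and $\mathbf u_1,\dots,\mathbf u_n$ is the standard basis of $\mathbb Z^n$. We put $\mathbb N=\{0,1,2,\dots\}$ and use the multi-index symbols $x^\alpha$, $|\alpha|$ and $\alpha!$. The multi-index $1_e$ has a single nonzero entry, equal to $1$, at $e$. "Symmetric" always means $\mathbf A=\mathbf A^T$, without conjugation.

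## II. Matrix Model and Problem Formulation

### A. Matrices Described by a Graph

A *position* of a symmetric $n\times n$ matrix is a set $e=\{i,j\}\subseteq[n]$, where $i=j$ is allowed. We write $A_e$ for the entry of $\mathbf A$ in that position. Let $\mathcal P$ be the set of all positions, and let $\mathcal D$ be the set of diagonal positions.

Let $\mathcal G=([n],\mathcal E)$ be a simple graph with complement $\overline{\mathcal G}=([n],\overline{\mathcal E})$. Then
$$\mathcal P=\mathcal E\sqcup\overline{\mathcal E}\sqcup\mathcal D .$$
A symmetric matrix $\mathbf A$ is *described by* $\mathcal G$ if $A_e\ne0$ for all $e\in\mathcal E$ and $A_e=0$ for all $e\in\overline{\mathcal E}$. For a field $\mathbb F$, the minimum rank $\operatorname{mr}_{\mathbb F}(\mathcal G)$ is the least rank of such a matrix over $\mathbb F$.

### B. Problem Formulation

The GCC over $\mathbb F$ is the statement that every graph on $n$ vertices satisfies
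$$\operatorname{mr}_{\mathbb F}(\mathcal G)+\operatorname{mr}_{\mathbb F}(\overline{\mathcal G})\le n+2.\tag{1}$$

A proof must meet two requirements. It has to divide the total rank between the two graphs. It also has to keep every edge entry nonzero, although low rank and prescribed zeros can force further entries to vanish.

## III. Main Result: The Sharp Bound

This section states the main theorem, applies it to two families of graphs, and explains its relation to the real case.

### A. Main Result

**Theorem 1.** *For every graph $\mathcal G$ on $n$ vertices, there are complex symmetric matrices $\mathbf A$ and $\mathbf B$, described by $\mathcal G$ and $\overline{\mathcal G}$ respectively and with all diagonal entries nonzero, such that*
$$\operatorname{rank}\mathbf A+\operatorname{rank}\mathbf B\le n+2 .$$
*In particular, (1) holds for $\mathbb F=\mathbb C$.*

*Proof:* See Section IV. ∎

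**Remark 1 (Other fields).** For a fixed graph, the conclusion of Theorem 1 is a first-order sentence in the language of rings, because rank bounds are expressed by vanishing minors. By the Lefschetz principle [18, Sec. 2.2], it holds over every algebraically closed field of characteristic zero. In particular, the entries can be taken to be algebraic numbers. The same principle shows that, for each $n$, inequality (1) holds over all algebraically closed fields of sufficiently large characteristic.

### B. Two Examples

*1) Paths:* These show that the constant $2$ cannot be lowered.

**Corollary 1.** *For every $n\ge4$, the maximum of $\operatorname{mr}_{\mathbb C}(\mathcal G)+\operatorname{mr}_{\mathbb C}(\overline{\mathcal G})$ over all $n$-vertex graphs equals $n+2$.*

*Proof:* The upper bound is Theorem 1. For the lower bound we recall the standard example [2]. Take a matrix described by the path $P_n$ and delete its first row and last column. What remains is triangular with nonzero diagonal, so $\operatorname{mr}_{\mathbb C}(P_n)\ge n-1$. The complement of $P_n$ contains an induced copy of $\overline{P_4}\cong P_4$, so its minimum rank is at least $3$. ∎

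*2) Self-complementary graphs:* Here the two terms of (1) coincide.

**Corollary 2.** *Every self-complementary graph on $n$ vertices satisfies $\operatorname{mr}_{\mathbb C}(\mathcal G)\le\lfloor n/2\rfloor+1$.*

*Proof:* Theorem 1 gives $2\operatorname{mr}_{\mathbb C}(\mathcal G)\le n+2$. ∎

### C. Discussion of Theorem 1

Theorem 1 does not prove the GCC over $\mathbb R$ or its positive semidefinite strengthenings. Our matrices come from Hilbert's Nullstellensatz, which does not guarantee real solutions. The distinction cannot be ignored, since there are graphs with $\operatorname{mr}_{\mathbb C}<\operatorname{mr}_{\mathbb R}$ [19].

The theorem does restrict possible real counterexamples. In any such example, the graph or its complement must have different real and complex minimum ranks. Consequently, no rank lower bound that is also valid over $\mathbb C$ can refute the real conjecture.

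## IV. Proof of the Main Result

We first state a completion theorem and deduce Theorem 1 from it. We then reduce the completion theorem to an algebraic dichotomy, which is proved in Section IV-C.

### A. A More General Result

**Definition 1.** Let $\mathcal F$ be a set of off-diagonal positions, and let $0\le r\le n$. We call $\mathcal F$ *$r$-completable* if, for all complex numbers $(a_e)_{e\in\mathcal P}$ with $a_e\neq0$ whenever $e\notin\mathcal F$, there is a complex symmetric matrix $\mathbf M$ such that
$$\operatorname{rank}\mathbf M\le r,\qquad M_e=a_e\ \ (e\in\mathcal F),\qquad M_e\ne a_e\ \ (e\in\mathcal P\setminus\mathcal F).\tag{2}$$

**Theorem 2.** *For every graph $\mathcal G=([n],\mathcal E)$, there is an $r\in\{0,\dots,n\}$ such that $\overline{\mathcal E}$ is $r$-completable and $\mathcal E$ is $(n-r)$-completable.*

We pass from completions to zero patterns by adding $\mathbf J$. The same shift underlies the vector labelings of Kotlov, Lovász and Vempala [20].

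*Proof of Theorem 1:* Apply Theorem 2 with $a_e=-1$ for all $e\in\mathcal P$. We obtain a symmetric matrix $\mathbf M$ of rank at most $r$ whose entries equal $-1$ exactly on $\overline{\mathcal E}$. We also obtain a symmetric matrix $\mathbf M'$ of rank at most $n-r$ whose entries equal $-1$ exactly on $\mathcal E$.

Put $\mathbf A=\mathbf M+\mathbf J$ and $\mathbf B=\mathbf M'+\mathbf J$. Then $\mathbf A$ vanishes exactly on $\overline{\mathcal E}$, and $\mathbf B$ vanishes exactly on $\mathcal E$. Their ranks are at most $r+1$ and $n-r+1$. ∎

### B. Proof of Theorem 2

Let $S=\mathbb C[x_e:e\in\mathcal P]$, and let $\mathbf X$ be the symmetric matrix with entries $x_e$. Let $\mathcal I_k\subseteq S$ be the ideal generated by all $k\times k$ minors of $\mathbf X$, with $\mathcal I_{n+1}=0$.

**Definition 2.** A set $\mathcal F$ of off-diagonal positions is *$r$-solid* if there is a nonzero $\mathbb C$-linear map
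$$\Psi:S\to\mathbb C[[z_e:e\in\mathcal F]]$$
into the ring of formal power series such that
$$\Psi(\mathcal I_{r+1})=0,\qquad \Psi(x_ef)=z_e\Psi(f)\quad(e\in\mathcal F,\ f\in S).\tag{3}$$

The name follows Hochster [17], who calls an algebra over a domain $R$ solid if it admits a nonzero $R$-linear map to $R$. We use no results from that theory. The two properties we need are the following.

**Lemma 1.** *For each $r\in\{0,\dots,n-1\}$, the set $\overline{\mathcal E}$ is $r$-solid or the set $\mathcal E$ is $(n-r-1)$-solid.*

*Proof:* See Section IV-C. ∎

**Lemma 2.** *Every $r$-solid set is $r$-completable.*

*Proof:* See Appendix A. ∎

Every set $\mathcal F$ of off-diagonal positions is $n$-solid. Indeed, one can take $\Psi$ to be the substitution that sends $x_e$ to $z_e$ for $e\in\mathcal F$ and all other variables to $0$.

Let $r\in\{0,\dots,n\}$ be the least integer for which $\overline{\mathcal E}$ is $r$-solid. If $r=0$, then $\mathcal E$ is $(n-r)$-solid by the preceding observation. If $r\ge1$, then $\overline{\mathcal E}$ is not $(r-1)$-solid, and Lemma 1 applied to $r-1$ shows that $\mathcal E$ is $(n-r)$-solid. In both cases, Lemma 2 gives Theorem 2. ∎

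### C. Proof of Lemma 1

*1) An integral attached to the graph:* Let $\mathcal W$ be the algebra of differential operators in the variables $x_e$, $e\in\mathcal P$, with coefficients in $S$. Products in $\mathcal W$ are compositions, and a polynomial acts by multiplication. Define
$$\partial_e=\frac{\partial}{\partial x_e}\quad(e\in\mathcal D),\qquad \partial_e=\frac12\frac{\partial}{\partial x_e}\quad(e\notin\mathcal D).$$
Let $\boldsymbol\partial$ be the symmetric matrix with entries $\partial_e$. For $f\in S$, let $f(\boldsymbol\partial)$ be the operator obtained by substituting $\partial_e$ for each $x_e$.

Put $m=|\overline{\mathcal E}|$. For $y\in\mathbb R^{\overline{\mathcal E}}$, let $\mathbf X(y)$ be the real symmetric matrix with entries $1$ on $\mathcal D$, entries $0$ on $\mathcal E$, and entry $y_e$ at each $e\in\overline{\mathcal E}$. The set
$$\mathcal K=\{y:\mathbf X(y)\text{ is positive definite}\}$$
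is open and convex, and it contains $0$. It is bounded, because its $2\times2$ principal minors force $|y_e|<1$.

The function $(\det\mathbf X)^s$ is smooth on the cone of real positive definite matrices. For $T\in\mathcal W$ and $\operatorname{Re}s$ sufficiently large, define
$$Z(s,T)=\int_{\mathcal K}\big[T(\det\mathbf X)^s\big]_{\mathbf X=\mathbf X(y)}\,dy.\tag{4}$$
Here $T$ is applied in all the variables before the result is restricted. If $m=0$, the integral means evaluation at the identity matrix.

**Lemma 3.** *Each $Z(\cdot,T)$ extends meromorphically to $\mathbb C$. The extension is linear in $T$ and has the following properties.*

*(a) Every pole has order at most $m$, and $Z(\cdot,1)$ is not identically zero.*

*(b) $Z(s,UT)=0$ for every $T\in\mathcal W$ and every $U$ in the set*
$$\mathcal U=\{\partial_e:e\in\overline{\mathcal E}\}\cup\{x_e:e\in\mathcal E\}\cup\{x_e-1:e\in\mathcal D\}.$$

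*(c) If $\mathcal A,\mathcal B\subseteq[n]$ and $|\mathcal A|=|\mathcal B|=k$, then*
$$Z\big(s,\,T\det\boldsymbol\partial_{\mathcal A,\mathcal B}\big)=\pm\,b_k(s)\,Z\big(s-1,\,T\det\mathbf X_{\mathcal A^c,\mathcal B^c}\big),\tag{5}$$
*where $b_k(s)=\prod_{i=0}^{k-1}(s+i/2)$.*

*Proof:* See Appendix B. ∎

*2) Leading Laurent coefficients:* Write $\operatorname{ord}_t$ for the order of vanishing at $s=t$. It is negative at a pole and equals $+\infty$ for the zero function. Define
$$v(t)=\min_{T\in\mathcal W}\operatorname{ord}_tZ(\cdot,T).$$
By Lemma 3(a), this minimum is attained and is a finite integer.

Let $\ell_t(T)$ be the coefficient of $(s-t)^{v(t)}$ in the Laurent expansion of $Z(s,T)$ at $t$. Then $\ell_t$ is a nonzero linear functional on $\mathcal W$, and Lemma 3(b) gives
$$\ell_t(UT)=0\qquad(U\in\mathcal U,\ T\in\mathcal W).\tag{6}$$

Now fix $r\in\{0,\dots,n-1\}$ and put $t=-r/2$. This choice ensures that
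$$b_{r+1}(t)=0,\qquad b_r(t)\ne0.\tag{7}$$
The two alternatives of Lemma 1 arise from comparing $v(t-1)$ with $v(t)$.

*3) The case $v(t-1)\ge v(t)$:* We show that $\overline{\mathcal E}$ is $r$-solid. Put $\ell=\ell_t$.

If $|\mathcal A|=|\mathcal B|=r+1$, then (5) and (7) give, for every $T\in\mathcal W$,
$$\operatorname{ord}_tZ\big(\cdot,T\det\boldsymbol\partial_{\mathcal A,\mathcal B}\big)\ge1+v(t-1)>v(t).$$
Hence $\ell(T\det\boldsymbol\partial_{\mathcal A,\mathcal B})=0$. Since $T$ is arbitrary, it follows that
$$\ell\big(Tf(\boldsymbol\partial)\big)=0\qquad(T\in\mathcal W,\ f\in\mathcal I_{r+1}).\tag{8}$$

Define
$$\Psi(f)=\sum_{\alpha\in\mathbb N^{\overline{\mathcal E}}}\frac{(-2)^{|\alpha|}}{\alpha!}\,\ell\big(x^\alpha f(\boldsymbol\partial)\big)\,z^\alpha .\tag{9}$$
By (8), we have $\Psi(\mathcal I_{r+1})=0$.

Let $e\in\overline{\mathcal E}$. In $\mathcal W$ we have $x^\alpha\partial_e=\partial_ex^\alpha-\frac{\alpha_e}{2}x^{\alpha-1_e}$, where the last term is absent if $\alpha_e=0$. Since $\partial_e\in\mathcal U$, equation (6) yields
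$$\ell\big(x^\alpha\partial_ef(\boldsymbol\partial)\big)=-\frac{\alpha_e}{2}\,\ell\big(x^{\alpha-1_e}f(\boldsymbol\partial)\big).$$
Substituting this into (9) and shifting the summation index gives $\Psi(x_ef)=z_e\Psi(f)$.

It remains to check that $\Psi\neq0$. The operators $x^\gamma f(\boldsymbol\partial)$ with $\gamma\in\mathbb N^{\mathcal P}$ and $f\in S$ span $\mathcal W$, so $\ell$ is nonzero on one of them. By (6), its monomial $x^\gamma$ contains no variable indexed by $\mathcal E$. Also by (6), deleting the diagonal variables from $x^\gamma$ does not change the value of $\ell$. Thus some coefficient in (9) is nonzero, and $\overline{\mathcal E}$ is $r$-solid.

*4) The case $v(t-1)<v(t)$:* We show that $\mathcal E$ is $(n-r-1)$-solid. Put $\ell=\ell_{t-1}$.

Every minor of $\mathbf X$ of size $n-r$ has the form $\det\mathbf X_{\mathcal A^c,\mathcal B^c}$ with $|\mathcal A|=|\mathcal B|=r$. By (5) and (7), for every $T\in\mathcal W$,
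$$\operatorname{ord}_{t-1}Z\big(\cdot,T\det\mathbf X_{\mathcal A^c,\mathcal B^c}\big)=\operatorname{ord}_tZ\big(\cdot,T\det\boldsymbol\partial_{\mathcal A,\mathcal B}\big)\ge v(t)>v(t-1).$$
Therefore
$$\ell(Tf)=0\qquad(T\in\mathcal W,\ f\in\mathcal I_{n-r}).\tag{10}$$

The operators $\partial^\gamma f$ with $\gamma\in\mathbb N^{\mathcal P}$ and $f\in S$ also span $\mathcal W$. By (6), the functional $\ell$ vanishes on those for which $\partial^\gamma$ contains a derivative indexed by $\overline{\mathcal E}$. We can therefore fix $\eta\in\mathbb N^{\mathcal D}$ such that $\ell(\partial^\eta\partial^\beta f)\ne0$ for some $\beta\in\mathbb N^{\mathcal E}$ and some $f\in S$. Define
$$\Psi(f)=\sum_{\beta\in\mathbb N^{\mathcal E}}\frac{2^{|\beta|}}{\beta!}\,\ell\big(\partial^\eta\partial^\beta f\big)\,z^\beta .\tag{11}$$
This map is nonzero by the choice of $\eta$, and it vanishes on $\mathcal I_{n-r}$ by (10).

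Let $e\in\mathcal E$. In $\mathcal W$ we have $\partial^\eta\partial^\beta x_e=x_e\partial^\eta\partial^\beta+\frac{\beta_e}{2}\partial^\eta\partial^{\beta-1_e}$. Since $x_e\in\mathcal U$, equation (6) yields
$$\ell\big(\partial^\eta\partial^\beta x_ef\big)=\frac{\beta_e}{2}\,\ell\big(\partial^\eta\partial^{\beta-1_e}f\big).$$
Substituting this into (11) gives $\Psi(x_ef)=z_e\Psi(f)$. Hence $\mathcal E$ is $(n-r-1)$-solid, which proves Lemma 1. ∎

## V. A Worked Example

We illustrate the construction with the edgeless graph on two vertices and $r=1$. Here $\overline{\mathcal E}=\{\{1,2\}\}$ and $\mathcal K=(-1,1)$. Every $Z(s,T)$ is a combination, with coefficients polynomial in $s$, of the functions
$$\int_{-1}^1y^{2i}(1-y^2)^{s-j}\,dy=\frac{\Gamma(i+\frac12)\,\Gamma(s-j+1)}{\Gamma(s-j+i+\frac32)},\qquad i,j\in\mathbb N .$$
None of them has a pole at $s=-1/2$ or $s=-3/2$. Moreover,
$$Z(-\tfrac32,\det\mathbf X)=Z(-\tfrac12,1)=\pi .$$
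Thus $v(-3/2)=v(-1/2)=0$, and the first case applies.

The degree-preserving component of (9), in the sense of Appendix A, sends $x_{11}^ix_{22}^jx_{12}^k$ to $\pi z^{2i+k}$ if $i=j$, and to $0$ otherwise. At $z=-1$, this functional is $\pi$ times the average over the rank-one matrices
$$\begin{bmatrix}w&-1\\-1&w^{-1}\end{bmatrix},\qquad |w|=1 .$$
Each of these with $w\ne-1$ satisfies (2) for the data $a_e=-1$. The example also shows how the real integral (4) leads naturally to complex completions.

## VI. Conclusion

We have proved that the complex minimum ranks of an $n$-vertex graph and its complement sum to at most $n+2$, which is best possible for every $n\geq4$. The proof accounts for both terms of the bound. The term $n$ comes from the complementary minor sizes in the Cayley identity. The term $2$ comes from one rank-one shift for each graph.

The argument uses algebraic closedness and does not settle the real conjecture. It would be enough to prove Theorem 2 with real matrices for the single choice of data $a_e=-1$. The case of algebraically closed fields of a fixed positive characteristic is also left open.

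## Appendix A: Proof of Lemma 2

Let $\Psi$ be a nonzero map satisfying (3), and let $(a_e)_{e\in\mathcal P}$ be as in Definition 1. Put $R=\mathbb C[z_e:e\in\mathcal F]$. We turn $\Psi$ into a scalar functional and then apply the Nullstellensatz.

*1) Reduction to a homogeneous map:* Grade $S$ and $R$ by $\mathbb Z^n$, assigning the degree $\mathbf u_i+\mathbf u_j$ to $x_e$ and $z_e$ when $e=\{i,j\}$. There are finitely many monomials of each degree, so each homogeneous component of a power series lies in $R$. Every minor of $\mathbf X$ is homogeneous, so $\mathcal I_{r+1}$ is a homogeneous ideal.

For $\delta\in\mathbb Z^n$ and homogeneous $f\in S$, let $\Psi_\delta(f)$ be the component of $\Psi(f)$ of degree $\deg f+\delta$. Extend $\Psi_\delta$ linearly to a map $S\to R$. Comparing components in (3) shows that every $\Psi_\delta$ also satisfies (3). Since $\Psi\ne0$, we can fix $\delta$ with $\Phi:=\Psi_\delta\ne0$.

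*2) High powers of an unspecified variable:* We claim that for each $e\in\mathcal P\setminus\mathcal F$ and each $f\in S$,
$$\Phi(x_e^kf)=0\quad\text{for all sufficiently large }k.\tag{12}$$
Consider the linear form on $\mathbb Z^n$ given by
$$\omega(d)=\sum_{i\in e}d_i-\sum_{i\notin e}d_i .$$
Whether or not $e$ is diagonal, we have $\omega(\deg x_e)=2$.

A position $e'\in\mathcal F$ has two distinct elements and differs from $e$. At most one of its elements therefore lies in $e$, so $\omega(\deg z_{e'})\le0$. It follows that $R$ has no nonzero homogeneous element of a degree $d$ with $\omega(d)>0$.

If $f$ is homogeneous, then $\Phi(x_e^kf)$ lies in the degree $d=k\deg x_e+\deg f+\delta$. This degree satisfies $\omega(d)=2k+\omega(\deg f+\delta)>0$ for large $k$. This proves (12) for homogeneous $f$, and the general case follows by linearity.

*3) Specialization to the data:* Expand the polynomial $\Phi(f)$ around the point $(a_e)_{e\in\mathcal F}$:
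$$\Phi(f)=\sum_{\alpha\in\mathbb N^{\mathcal F}}c_\alpha(f)\prod_{e\in\mathcal F}(z_e-a_e)^{\alpha_e}.$$
Each $c_\alpha$ is a linear functional on $S$. Choose $\alpha$ with $c_\alpha\ne0$ and $|\alpha|$ minimal, and put $\lambda=c_\alpha$.

For $e\in\mathcal F$, we have $\Phi((x_e-a_e)f)=(z_e-a_e)\Phi(f)$. Thus $\lambda((x_e-a_e)f)$ is zero if $\alpha_e=0$, and it equals $c_{\alpha-1_e}(f)$ otherwise. In the latter case it is again zero, by minimality. Hence the nonzero functional $\lambda$ vanishes on the ideal
$$\mathcal J=\mathcal I_{r+1}+(x_e-a_e:e\in\mathcal F).$$

*4) Avoiding the forbidden values:* Call $g\in S$ *visible* if $\lambda(gf)\ne0$ for some $f\in S$. The constant $1$ is visible, and no element of $\mathcal J$ is visible.

We claim that if $g$ is visible and $e\notin\mathcal F$, then $(x_e-a_e)g$ is visible. Otherwise, $\lambda(x_egf)=a_e\lambda(gf)$ for all $f\in S$. By induction,
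$$\lambda(x_e^kgf)=a_e^k\,\lambda(gf)\qquad(k\in\mathbb N,\ f\in S).$$
For fixed $f$, the left side vanishes for large $k$ by (12). Since $a_e\ne0$, we obtain $\lambda(gf)=0$ for all $f$, which is a contradiction.

Repeated use of the claim shows that every power of
$$P=\prod_{e\in\mathcal P\setminus\mathcal F}(x_e-a_e)$$
is visible. Thus no power of $P$ lies in $\mathcal J$. By Hilbert's Nullstellensatz, there is a point of $\mathbb C^{\mathcal P}$ at which all elements of $\mathcal J$ vanish and $P$ does not. This point is a symmetric matrix satisfying (2). ∎

## Appendix B: Proof of Lemma 3

### A. Auxiliary Results

We use two published results. The first is the symmetric Cayley identity. It goes back to Gårding [12], and we quote the form for arbitrary minors.

**Lemma 4 ([13, Theorem 2.2]).** *If $\mathcal A,\mathcal B\subseteq[n]$ and $|\mathcal A|=|\mathcal B|=k$, then*
$$\det(\boldsymbol\partial_{\mathcal A,\mathcal B})\,(\det\mathbf X)^s=\varepsilon\, b_k(s)\,(\det\mathbf X)^{s-1}\det\mathbf X_{\mathcal A^c,\mathcal B^c},$$
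*where $\varepsilon=(-1)^{\sum_{i\in\mathcal A}i+\sum_{j\in\mathcal B}j}$ and $b_k(s)=\prod_{i=0}^{k-1}(s+i/2)$.*

The second is the polynomial case of Atiyah's theorem on complex powers. See also Bernstein and Gel'fand [15].

**Lemma 5 ([14]).** *Let $F,g_1,\dots,g_p$ be real polynomials on $\mathbb R^m$, with $F$ nonnegative and not identically zero. For every smooth compactly supported function $\varphi$, the function*
$$s\mapsto\int_{\{g_1\ge0,\dots,g_p\ge0\}}F(y)^s\varphi(y)\,dy\qquad(\operatorname{Re}s>0)$$
*extends meromorphically to $\mathbb C$, and each of its poles has order at most $m$.*

### B. Proof of Lemma 3

Put $\Delta(y)=\det\mathbf X(y)$. This polynomial is positive on $\mathcal K$ and zero on the boundary of $\mathcal K$. If $T$ has order at most $N$, the chain rule gives
$$h_T(s,y):=\big[T(\det\mathbf X)^s\big]_{\mathbf X=\mathbf X(y)}=\sum_{j=0}^Np_j(s,y)\,\Delta(y)^{s-j},\tag{13}$$
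where each $p_j$ is a polynomial in $s$ and $y$. Since $\mathcal K$ is bounded, the integral (4) converges and is holomorphic for $\operatorname{Re}s>N$.

*Continuation and proof of (a).* If $m=0$, then $Z(s,T)$ is a polynomial in $s$, and $Z(s,1)=1$. Suppose that $m\ge1$.

Apply Lemma 5 with $F=\Delta^2$, taking the $g_i$ to be all principal minors of $\mathbf X(y)$. The region $\{g_1\ge0,\dots,g_p\ge0\}$ consists of those $y$ for which $\mathbf X(y)$ is positive semidefinite. It is compact, and $\Delta$ vanishes on the part of it outside $\mathcal K$.

Given a polynomial $q$, choose a smooth compactly supported $\varphi$ that equals $q$ on this region. Replacing $s$ by $s/2$ in Lemma 5 shows that
$$\int_{\mathcal K}q(y)\,\Delta(y)^s\,dy$$
extends meromorphically, with poles of order at most $m$. By (13), the function $Z(s,T)$ is a finite sum of translates of such functions, multiplied by polynomials in $s$. It therefore has the same property. Linearity in $T$ persists by uniqueness of continuation. Finally, $Z(1,1)=\int_{\mathcal K}\Delta(y)\,dy>0$.

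*Proof of (b).* If $U=x_e$ with $e\in\mathcal E$, or $U=x_e-1$ with $e\in\mathcal D$, then $U$ vanishes at every $\mathbf X(y)$. Hence $h_{UT}=0$.

Now let $U=\partial_e$ with $e\in\overline{\mathcal E}$. Since $y_e$ is one of the integration variables,
$$h_{UT}(s,y)=\frac12\frac{\partial}{\partial y_e}h_T(s,y).$$
Take $\operatorname{Re}s>N+1$. By (13), this derivative is bounded on $\mathcal K$, and $h_T$ tends to zero at the boundary of $\mathcal K$.

A line parallel to the $y_e$-axis that meets the bounded convex set $\mathcal K$ does so in an interval with both endpoints on the boundary. The integral of the derivative over that interval is zero. Fubini's theorem gives $Z(s,UT)=0$ for $\operatorname{Re}s>N+1$, and the identity extends to all $s$ by continuation.

*Proof of (c).* Apply $T$ to both sides of the identity in Lemma 4, restrict to $\mathbf X(y)$, and integrate over $\mathcal K$. This gives (5) for large $\operatorname{Re}s$, and hence as an identity of meromorphic functions. ∎

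## References

[1] S. M. Fallat and L. Hogben, "The minimum rank of symmetric matrices described by a graph: A survey," *Linear Algebra Appl.*, vol. 426, pp. 558–582, 2007.

[2] AIM Minimum Rank – Special Graphs Work Group, "Zero forcing sets and the minimum rank of graphs," *Linear Algebra Appl.*, vol. 428, pp. 1628–1648, 2008.

[3] L. Lovász, M. Saks, and A. Schrijver, "Orthogonal representations and connectivity of graphs," *Linear Algebra Appl.*, vol. 114/115, pp. 439–454, 1989; correction, vol. 313, pp. 101–105, 2000.

[4] F. Barioli, W. Barrett, S. M. Fallat, H. T. Hall, L. Hogben, and H. van der Holst, "On the graph complement conjecture for minimum rank," *Linear Algebra Appl.*, vol. 436, pp. 4373–4391, 2012.

[5] "Update to open problems in HLA2," update to Sec. 46.7 of *Handbook of Linear Algebra*, 2nd ed., L. Hogben, Ed., Apr. 21, 2014. [Online]. Available: https://aimath.org/~hogben/HLA2update.pdf

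[6] S. Friedland and R. Loewy, "On the minimum rank of a graph over finite fields," arXiv:1006.0770, 2010.

[7] J. Sinkovic and H. van der Holst, "The minimum semidefinite rank of the complement of partial $k$-trees," *Linear Algebra Appl.*, vol. 434, pp. 1468–1474, 2011.

[8] X. Li, M. Nathanson, and R. Phillips, "Minimum vector rank and complement critical graphs," arXiv:1304.3751, 2013.

[9] C. Erickson, L. Gan, J. Kritschgau, J. C.-H. Lin, and S. Spiro, "Complementary vanishing graphs," arXiv:2207.07294, 2022.

[10] F. Barioli, S. M. Fallat, H. Gupta, and Z. Li, "The weak version of the graph complement conjecture and partial results for the delta conjecture," arXiv:2505.24577, 2025.

[11] H. T. Hall, "The Delta Theorem: A dimension bound for faithful orthogonal graph representations," arXiv:2601.01211, 2026.

[12] L. Gårding, "Extension of a formula by Cayley to symmetric determinants," *Proc. Edinburgh Math. Soc.*, vol. 8, pp. 73–75, 1948.

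[13] S. Caracciolo, A. D. Sokal, and A. Sportiello, "Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians," *Adv. Appl. Math.*, vol. 50, pp. 474–594, 2013; arXiv:1105.6270.

[14] M. F. Atiyah, "Resolution of singularities and division of distributions," *Comm. Pure Appl. Math.*, vol. 23, pp. 145–150, 1970.

[15] I. N. Bernstein and S. I. Gel'fand, "Meromorphic property of the functions $P^\lambda$," *Funct. Anal. Appl.*, vol. 3, pp. 68–69, 1969.

[16] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*. Oxford University Press, 1994, ch. VII.

[17] M. Hochster, "Solid closure," in *Commutative Algebra: Syzygies, Multiplicities, and Birational Algebra*, Contemp. Math., vol. 159. American Mathematical Society, 1994, pp. 103–172.

[18] D. Marker, *Model Theory: An Introduction*. Springer, 2002.

[19] A. Berman, S. Friedland, L. Hogben, U. G. Rothblum, and B. Shader, "Minimum rank of matrices described by a graph or pattern over the rational, real and complex numbers," *Electron. J. Combin.*, vol. 15, R25, 2008.

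[20] A. Kotlov, L. Lovász, and S. Vempala, "The Colin de Verdière number and sphere representations of a graph," *Combinatorica*, vol. 17, pp. 483–521, 1997.
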